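\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,bbm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbbm{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the tail of the derivative martingale limit\\ in a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be the limit of the derivative martingale in a nonarithmetic branching random walk in the boundary case. We prove that $\P\{Z>x\}\sim 1/x$ under the A\"{\i}d\'ekon--Chen conditions alone. Thus, when the variance is finite, $Z$ has a Cauchy tail whenever it is nondegenerate. For infinite variance and integrable descending ladder heights, we give a necessary and sufficient condition for the Cauchy tail, and show that nondegeneracy no longer suffices. We also expand $\E Z\1_{\{Z\le x\}}$ up to $o(1)$ and find an integral test for the expansion to be $\log x+{\rm const}+o(1)$. The test corrects the necessity part of a theorem of Buraczewski, Iksanov and Mallein. As an application, we obtain the finite-dimensional $1$-stable fluctuations of the derivative martingale under the A\"{\i}d\'ekon--Chen conditions alone.
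\end{abstract}

\section{Introduction: the boundary case and the derivative martingale}\label{intro}

Let $\cZ=\sum_{i=1}^N\delta_{X_i}$ be a point process on $\R$, where $N=\infty$ is allowed. The branching random walk (BRW) generated by $\cZ$ starts from one ancestor at the origin. Every individual has children whose displacements from their parent form an independent copy of $\cZ$. We write $|u|$ and $S(u)$ for the generation and the position of an individual $u$, and $v\le u$ if $v$ is $u$ or an ancestor of $u$. The first $n$ generations generate the $\sigma$-algebra $\F_n$.

Throughout the paper the BRW is in the \emph{boundary case}:
\begin{equation}\label{boundary}
\E N\in(1,\infty],\quad \E\sum_{i=1}^Ne^{-X_i}=1,\quad \E\sum_{i=1}^Ne^{-X_i}|X_i|<\infty,\quad \E\sum_{i=1}^Ne^{-X_i}X_i=0.
\end{equation}
Then
\[
W_n:=\sum_{|u|=n}e^{-S(u)}\quad\text{and}\quad Z_n:=\sum_{|u|=n}e^{-S(u)}S(u),\qquad n\in\N_0,
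\]
define the \emph{additive} and the \emph{derivative martingale}. One has $W_n\to0$ almost surely (a.s.), see \cite{Lyons}. Put
\[
\widetilde W_1:=\sum_{i=1}^Ne^{-X_i}(X_i)_+,\qquad T:=\widetilde W_1+W_1\log_+W_1,\qquad B:=\log_+T,
\]
where $x_\pm:=(\pm x)\vee0$ and $\log_+x:=\log(x\vee1)$. Define the law of a random vector $(\xi,\beta)$ by
\[
\E\, t(\xi,\beta)=\E\sum_{i=1}^Ne^{-X_i}t(X_i,B)\quad\text{for measurable }t\ge0.
\]
By \eqref{boundary}, $\xi$ is centered and nondegenerate. We call the BRW nonarithmetic, or $d$-arithmetic, if the law of $\xi$ is.

Suppose for a moment that $\sigma^2:=\E\xi^2<\infty$. Then $Z_n$ converges a.s.\ to a finite $Z\ge0$ \cite{BK}. By results of A\"{\i}d\'ekon \cite[Proposition A.3]{Aidekon} and Chen \cite[Theorem 1.1]{Chen}, $\P\{Z>0\}>0$ if, and only if,
\begin{equation}\label{AC}
\E W_1(\log_+W_1)^2+\E\widetilde W_1\log_+\widetilde W_1<\infty,\qquad\text{equivalently,}\qquad \E T\log_+T<\infty.
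\end{equation}
As in \cite{BIM}, Condition $\mathcal S_{\rm na}$ means that \eqref{AC} holds, that $\sigma^2<\infty$ and that the BRW is nonarithmetic. None of these three properties is assumed unless stated.

Let $(\xi_n,\beta_n)_{n\in\N}$ be independent copies of $(\xi,\beta)$, and let $S_n:=S_0+\xi_1+\dots+\xi_n$, with $S_0=x$ under $\P_x$ and $\P=\P_0$. Denote by $\chi^-\ge0$ the absolute value of the first weak descending ladder height of this walk, and by $\chi^+$ its first strict ascending ladder height. Let $U$ and $V$ be the renewal measures of $\chi^-$ and $\chi^+$, respectively, with the zeroth renewal included. Put $\mu:=\E\chi^-$. We shall see that each of the conditions $\E\xi_-^2<\infty$ and \eqref{AC} implies $\mu<\infty$, and that $Z:=\lim_{n\to\infty}Z_n$ exists a.s.\ whenever $\mu<\infty$.

By a \emph{fixed point} (of the smoothing transform) we mean a finite random variable $Y\ge0$ with $\P\{Y>0\}>0$ which has the same law as $\sum_{i=1}^Ne^{-X_i}Y_i$. Here the $Y_i$ are independent copies of $Y$, independent of $\cZ$.

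\section{Main results}

\subsection{Tail behavior of the limit}\label{s:tail}

Buraczewski, Iksanov and Mallein \cite[Theorem 2.2]{BIM} proved that
\begin{equation}\label{cauchy}
\lim_{x\to\infty}x\P\{Z>x\}=1
\end{equation}
under Condition $\mathcal S_{\rm na}$ and a further Condition $\mathcal S^*$. As explained in Section \ref{comp}, the latter amounts to
\begin{equation}\label{star}
\E W_1(\log_+W_1)^3+\E\widetilde W_1(\log_+\widetilde W_1)^2<\infty,\qquad\text{equivalently,}\qquad \E T(\log_+T)^2<\infty.
\end{equation}
Our first theorem needs neither \eqref{star} nor a finite variance.

\begin{theorem}\label{t:tail}
Assume \eqref{AC}.

\noindent (a) If the BRW is nonarithmetic, then \eqref{cauchy} holds.

\noindent (b) If the BRW is $d$-arithmetic, $d>0$, then there is a nonincreasing function $\Upsilon$ on $(0,\infty)$ with $e^d\Upsilon(e^dy)=\Upsilon(y)$ and $\int_1^{e^d}\Upsilon(y)\dd y=d$ such that, at its continuity points,
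\[
\lim_{n\to\infty}e^{nd}\P\{Z>e^{nd}y\}=\Upsilon(y).
\]
\end{theorem}

Part (a) is a consequence of an exact criterion. For $x>0$, put
\[
F(x):=\sum_{i=1}^Ne^{-X_i}(x+X_i)_+\quad\text{and}\quad \Lambda(x):=\E\min\big(F(x),e^{-x}F(x)^2\big).
\]

\begin{theorem}\label{t:crit}
Assume that the BRW is nonarithmetic and that $\mu<\infty$. The following are equivalent:

\noindent (i) relation \eqref{cauchy} holds;

\noindent (ii) for some fixed point $Y$, the limit $\lim_{x\to\infty}x\P\{Y>x\}$ exists in $(0,\infty)$;

\noindent (iii) $\lim_{x\to\infty}\int_{[0,\infty)}\Lambda(x+z)V(\dd z)=0$.

\noindent They hold if
\begin{equation}\label{suff}
\E\, T\,V([0,\log_+T])<\infty.
\end{equation}
If $\sigma^2<\infty$, they are equivalent to \eqref{AC}, that is, to $\P\{Z>0\}>0$.
\end{theorem}

One would like to say that every nondegenerate $Z$ satisfies \eqref{cauchy}. This is false, and no moment assumption on $\xi$ weaker than $\sigma^2<\infty$ makes it true.

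\begin{theorem}\label{t:sharp}
Let $\psi:[0,\infty)\to[0,\infty)$ be measurable and locally bounded, with $\psi(x)=o(x^2)$ as $x\to\infty$. There is a nonarithmetic BRW satisfying \eqref{boundary}, with $\xi\ge-1$ a.s.\ and $\E\psi(|\xi|)<\infty$, for which $\P\{Z>0\}>0$ but assertions (i)--(iii) of Theorem \ref{t:crit} fail.
\end{theorem}

Regular variation of the tail, on the other hand, holds in the whole nonarithmetic boundary case.

\begin{theorem}\label{t:rv}
If the BRW is nonarithmetic, then $x\mapsto x\P\{Y>x\}$ is slowly varying at $\infty$ for every fixed point $Y$.
\end{theorem}

\begin{remark}
1) Let $\mu<\infty$ and $\P\{\xi>x\}\sim ax^{-\alpha}$ with $a>0$ and $\alpha\in(1,2)$. Then $V([0,x])=O(x^{\alpha-1})$, see \cite[Section 2]{HLZ}. Hence \eqref{suff} follows from
\[
\E W_1(\log_+W_1)^\alpha+\E\widetilde W_1(\log_+\widetilde W_1)^{\alpha-1}<\infty.
\]
This is the moment assumption under which nondegeneracy of $Z$ is proved in \cite{HLZ}.

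\noindent 2) When $\mu=\infty$, we do not identify the slowly varying function in Theorem \ref{t:rv}.
\end{remark}

\subsection{The truncated mean of the limit}\label{s:mean}

The second term of $\E Z\1_{\{Z\le x\}}$ is determined by the walk $(S_n)$ killed at the time
\[
\zeta:=\inf\{n\in\N:\ S_n\le0\ \text{ or }\ S_{n-1}\le\beta_n\}.
\]
For $x>0$, put
\[
h(x):=x-\E_xS_\zeta,\qquad \Gamma(x):=\E F(x)\1_{\{T<e^x\}}-x,\qquad I(x):=\int_0^\infty(x\wedge y)\Gamma(y)\dd y,
\]
and let all three functions vanish on $(-\infty,0]$. They are finite under \eqref{AC}, see Section \ref{killed}.

\begin{theorem}\label{t:mean}
Assume that the BRW is nonarithmetic and that \eqref{AC} holds.

\noindent (a) There is a finite constant $c_h$ such that
\begin{equation}\label{exp-h}
\E Z\1_{\{Z\le x\}}=h(\log x)+c_h+o(1),\quad x\to\infty.
\end{equation}

\noindent (b) Let also $\sigma^2<\infty$. Then
\begin{equation}\label{exp-log}
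\E Z\1_{\{Z\le x\}}=\log x+c+o(1),\quad x\to\infty,
\end{equation}
holds with a finite constant $c$ if, and only if, $I(x)$ has a finite limit as $x\to\infty$.

\noindent (c) Under Condition $\mathcal S_{\rm na}$, condition \eqref{star} is sufficient for \eqref{exp-log}, and it is necessary provided that $\E\xi_-^3<\infty$. However, some BRW satisfies Condition $\mathcal S_{\rm na}$ and \eqref{exp-log}, although $\E\xi_-^3=\infty$ and \eqref{star} fails.
\end{theorem}

\subsection{The rate of convergence to the limit}\label{s:rate}

Let $(f,b):=(h,c_h)$. If \eqref{exp-log} holds, one may take instead $f(x):=x$ and $b:=c$. For $t\ge1$, put
\[
\Theta_n(t):=n^{1/2}\Big(Z-\sum_{|u|=\lceil tn\rceil}e^{-S(u)}f\big(S(u)-2^{-1}\log n\big)\Big).
\]
For $f(x)=x$ this equals $n^{1/2}(Z-Z_{\lceil tn\rceil}+(2^{-1}\log n)W_{\lceil tn\rceil})$. Let $L$ be a spectrally positive $1$-stable L\'evy process, independent of the BRW, with
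\[
\E e^{-\lambda L(s)}=\exp\big(s\lambda(\log\lambda-b-1+\gamma)\big),\quad\lambda>0,
\]
where $\gamma$ is Euler's constant. Set $\theta:=(2/(\pi\sigma^2))^{1/2}$.

\begin{theorem}\label{t:rate}
Assume Condition $\mathcal S_{\rm na}$. For $1\le t_1<\dots<t_m$ and every bounded continuous $g:\R^m\to\R$, as $n\to\infty$,
\[
\E\big(g(\Theta_n(t_1),\dots,\Theta_n(t_m))\,\big|\,\F_n\big)~\overset{\P}{\to}~\E\big(g(L(\theta Zt_1^{-1/2}),\dots,L(\theta Zt_m^{-1/2}))\,\big|\,Z\big).
\]
\end{theorem}

Section \ref{disc} describes the method and the earlier work. Section \ref{walk} collects facts on the walk $(S_n)$, and Section \ref{killed} treats this walk killed at time $\zeta$. Theorems \ref{t:tail}--\ref{t:rv} and \ref{t:mean} are proved in Section \ref{proofs1}, and Theorem \ref{t:rate} in Section \ref{proofs2}. The appendix states the classical analytic tools that we use.

\section{Discussion}\label{disc}

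\subsection{Our approach}

Following Durrett and Liggett \cite{DL} and \cite{BIM}, we associate with a fixed point $Y$ the functions
\begin{equation}\label{Ddef}
\phi(s):=\E e^{-sY},\qquad D(x):=e^x\big(1-\phi(e^{-x})\big)=\int_0^\infty e^{-ye^{-x}}\P\{Y>y\}\dd y.
\end{equation}
The function $D$ is subharmonic for $(S_n)$. In \cite{BIM}, relation \eqref{cauchy} is deduced from the convergence of $D(x)-x$, which is where \eqref{star} enters. We study $D'$ instead.

First, $x\mapsto e^{-x}\phi''(e^{-x})$ is asymptotically superharmonic. Since $(S_n)$ is recurrent, this forces $D'(x+t)/D'(x)\to1$. The compactness argument is modeled on the one that Babillot, Bougerol and Elie \cite{BBE} used for the invariant measure of a critical affine recursion. Next, we stop the walk at its first descending ladder epoch and use duality, as in \cite{DL,BIM}. This gives an exact formula for an average of $D'$, and the first step turns it into a formula for the tail.

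For the second order term, we show that the nonlinearity in the equation for $D$ acts as the killing at time $\zeta$. The error has a finite first moment under \eqref{AC} alone. What remains is a linear problem, which we solve by renewal theory and Wiener's lemma.

\subsection{Comparison to earlier literature}\label{comp}

\noindent{\sc Comments on Section \ref{s:tail}.} A Cauchy tail was obtained by Buraczewski \cite{Bur} under power moment assumptions, by Madaule \cite{Madaule} under a fifth logarithmic moment, and in \cite{BIM} under \eqref{star}. The last is the weakest assumption that we know of in the literature. Under \eqref{AC} and $\sigma^2<\infty$ alone, \cite[Theorem 2.1]{BIM} gives $\E Z\1_{\{Z\le x\}}\sim\log x$, which does not determine the tail. For critical affine recursions, the analogue of \eqref{cauchy} is proved in \cite{BB} under logarithmic moments of order $2+\varepsilon$.

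Slow variation of $s\mapsto(1-\phi(s))/s$ is known in great generality, see \cite{ABM}. It is weaker than Theorem \ref{t:rv}, since it only concerns the integrated tail. Martingale convergence for $\xi$ in a stable domain of attraction is studied in \cite{HLZ,BM}. The truncated martingales used below come from Biggins and Kyprianou \cite{BK}, and the function $\Lambda$ is of the type that appears in their criterion for mean convergence.

\smallskip
\noindent{\sc Comments on Section \ref{s:mean}.} Split $W_1=W_1^++W_1^-$ according to whether $X_i\ge0$ or $X_i<0$. Condition $\mathcal S^*$ of \cite{BIM} requires that $\xi_-^3$, $W_1^+(\log_+W_1^+)^3$ and $\widetilde W_1(\log_+\widetilde W_1)^2$ be integrable. It also requires that $W_1^-(\log_+W_1^-)^3$ be integrable on a certain event, off which $W_1^-\le C_0\max_ie^{-X_i}$. Off that event, integrability already follows from $\E\xi_-^3<\infty$. Since also $\E\xi_-^3\le\E W_1(\log_+W_1)^3$, Condition $\mathcal S^*$ is equivalent to \eqref{star}.

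Theorem 2.2 of \cite{BIM} asserts that, under $\mathcal S_{\rm na}$, Condition $\mathcal S^*$ is necessary and sufficient for \eqref{exp-log}. Theorem \ref{t:mean}(c) recovers the sufficiency, and the necessity when $\E\xi_-^3<\infty$. It shows that the necessity fails in general. In the proof of \cite[Theorem 6.6]{BIM}, $D(x)-x$ equals, up to a convergent term, the difference between $\mu U([0,x))-x$ and a Green potential. Convergence of the difference is taken there to imply convergence of both terms. But the two terms can diverge and cancel each other, which the sign changes of $\Gamma$ allow for.

\smallskip
\noindent{\sc Comments on Section \ref{s:rate}.} The $1$-stable fluctuations were discovered by Maillard and Pain \cite{MP} for branching Brownian motion. For a BRW, the case $m=1$, $f(x)=x$ is proved under $\mathcal S_{\rm na}$ and \eqref{star} in \cite[Theorem 2.4]{BIM}. The limit is written there as a multiple of $Z$, but the characteristic function computed in the proof is that of $L(\theta Z)$. Our one-dimensional step follows these two papers. Hou, Ren and Song \cite[Theorem 2.1]{HRS} proved finite-dimensional convergence under $\mathcal S_{\rm na}$, \eqref{star} and $\E e^{-\alpha\xi}<\infty$ for some $\alpha>0$. Theorem \ref{t:rate} removes the exponential moment. With the centering $h$, it removes \eqref{star} as well.

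\section{The associated random walk}\label{walk}

Below, $C$ denotes a finite positive constant that may change from line to line. Put $\tau:=\inf\{n\in\N:S_n\le0\}$ and
\[
\cV g(x):=\int_{[0,\infty)}g(x+z)V(\dd z),\qquad \cG g(x):=\E_x\sum_{n=0}^{\tau-1}g(S_n),\qquad x>0.
\]
We use the following standard facts, see \cite[Chapters XI and XII]{Feller} and, for \eqref{green}, \cite[Lemma 5.3]{BIM}. The ladder heights have the same span as $\xi$. For every interval $J$,
\begin{equation}\label{incr}
U(J)+V(J)\le C(1+|J|).
\end{equation}
For measurable $g\ge0$ and Borel sets $A\subset(0,\infty)$, duality gives
\begin{equation}\label{dual}
\E\sum_{n=0}^{\tau-1}g(S_n)=\int g\,\dd V,\qquad \P\{\chi^+\in A\}=\int\P\{\xi-y\in A\}U(\dd y),
\end{equation}
\begin{equation}\label{green}
\cG g(x)=\int_{[0,x)}\cV g(x-y)U(\dd y).
\end{equation}
In particular, $\mu=\int\E(z+\xi)_-V(\dd z)\le C\,\E(1+\xi_-)^2$.

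If $\mu<\infty$, put $h_0(x):=x-\E_xS_\tau$ for $x>0$ and $h_0(x):=0$ for $x\le0$. Wald's identity gives $h_0(x)=\mu U([0,x))$. By the renewal theorem and the Markov property,
\begin{equation}\label{h0}
h_0(x)\sim x\ \text{ as }x\to\infty;\qquad x\le h_0(x)\le C(1+x)\ \text{ and }\ h_0(x)=\E h_0(x+\xi)\ \text{ for }x>0.
\end{equation}

For a function $g$ defined on $(0,\infty)$ or on $\R$, put
\[
g^*(m):=\sup_{m<y\le m+1}|g(y)|,\qquad \|g\|_j:=\sum_{m\ge0}(1+m)^jg^*(m),\quad j=0,1.
\]

\begin{lemma}\label{l:pot}
Let $g\ge0$ be measurable. If $\|g\|_0<\infty$, then $\cV g$ is bounded and vanishes at $\infty$, while $\cG g$ is bounded on bounded sets and $\cG g(x)=o(x)$. Moreover, $\sup_{x>0}\cG g(x)\le C\|g\|_1$.
\end{lemma}
\begin{proof}
By \eqref{incr}, $\cV g(x)\le C\sum_{m\ge x-1}g^*(m)$. Insert this into \eqref{green}. The term $g^*(m)$ appears only for $y$ in an interval of length $x\wedge(m+1)$. Hence $\cG g(x)\le C\sum_{m\ge0}(1+x\wedge m)g^*(m)$, and all claims follow.
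\end{proof}

\begin{lemma}\label{l:B}
We have $\xi_-\le1+\beta$ a.s.\ and
\begin{equation}\label{Bbound}
\widetilde W_1+(1+x)W_1\le Ce^B\big(1+(x-B)_+\big),\quad x\ge0.
\end{equation}
For $j=1,2$, $\E T(\log_+T)^j<\infty$ if, and only if, $\E(1+\beta)^j(1+\beta+\xi_+)<\infty$. In particular, \eqref{AC} implies $\mu<\infty$ and
\begin{equation}\label{mom}
\E(1+\beta)(1+\beta+|\xi|)<\infty,\qquad \E\xi_-^2<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $\widetilde W_1\le e^B$ and $e^{-X_i}\le W_1\le e\vee T\le e^{1+B}$. The latter gives $\xi_-\le1+\beta$. If $W_1\le e^{B/2}$, then $BW_1\le e^B$. Otherwise $BW_1\le2W_1\log W_1\le2e^B$. Thus
\[
T\le\widetilde W_1+(1+B)W_1\le Ce^B=C(T\vee1).
\]
This proves \eqref{Bbound}. It also proves the equivalence, because
\[
\E(1+\beta)^j(1+\beta+\xi_+)=\E(1+B)^j\big(\widetilde W_1+(1+B)W_1\big).\qedhere
\]
\end{proof}

\section{Almost harmonic functions for the walk killed at a random barrier}\label{killed}

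In this section we assume \eqref{AC}. Put
\[
Pk(x):=\E k(x+\xi),\quad x\in\R;\qquad Qk(x):=\E k(x+\xi)\1_{\{x+\xi>0,\ \beta<x\}},\quad x>0.
\]
Thus $Q$ is the transition operator of the walk killed at time $\zeta\le\tau$.

\subsection{Auxiliary facts}

If $k$ is bounded on $\R$, then $|Pk(x)-Qk(x)|\le(\P\{\xi\le-x\}+\P\{\beta\ge x\})\sup|k|$. Hence, by \eqref{mom},
\begin{equation}\label{PQ}
\|Pk-Qk\|_1<\infty.
\end{equation}
Write ${\rm id}(x):=x$. On $(0,\infty)$ we have $\Gamma=Q\,{\rm id}-{\rm id}=\Gamma_1-\Gamma_2$, where
\[
\Gamma_1(x):=\E(x+\xi)_-,\qquad\Gamma_2(x):=\E(x+\xi)_+\1_{\{\beta\ge x\}}.
\]
By \eqref{mom}, $\|\Gamma_1\|_0\le\E(1+\xi_-)^2$ and $\|\Gamma_2\|_0\le\E(1+\beta)(\beta+\xi_+)$ are finite. So $I$ is well defined. Decomposing over the last step before killing gives
\[
\E_x|S_\zeta|=\sum_{n\ge0}Q^n(\Gamma_1+\Gamma_2)(x)\le\cG(\Gamma_1+\Gamma_2)(x),\qquad h(x)=x+\sum_{n\ge0}Q^n\Gamma(x).
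\]
By Lemma \ref{l:pot}, $h$ is finite, and
\begin{equation}\label{hprop}
h=Qh\ \text{ on }(0,\infty),\qquad h(x)\sim x\ \text{ as }x\to\infty.
\end{equation}
Optional stopping yields $h(x)=\lim_{n\to\infty}\E_xS_n\1_{\{\zeta>n\}}$. Hence $h$ is nonnegative and nondecreasing.

\subsection{Convergence at infinity}

\begin{theorem}\label{t:Q}
Let $k:(0,\infty)\to\R$ be bounded on bounded sets and have at most countably many discontinuities. Assume that $k(x)=o(x)$ as $x\to\infty$ and that $\|k-Qk\|_1<\infty$. Then $k$ is bounded. In the nonarithmetic case $\lim_{x\to\infty}k(x)$ exists, and in the $d$-arithmetic case $\lim_{n\to\infty}k(nd)$ exists.
\end{theorem}
\begin{proof}
With $r:=k-Qk$ we have $k=Q^nk+\sum_{j<n}Q^jr$. Given $\varepsilon>0$, choose $C_\varepsilon$ such that $|k|\le\varepsilon h_0+C_\varepsilon$. By \eqref{h0},
\[
|Q^nk(x)|\le\E_x|k(S_n)|\1_{\{\tau>n\}}\le\varepsilon h_0(x)+C_\varepsilon\P_x\{\tau>n\}.
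\]
Thus $Q^nk\to0$ pointwise, and $|k|\le\cG|r|\le C\|r\|_1$.

Extend $k$ by zero to $\R$. By \eqref{PQ}, $\tilde r:=k-Pk$ satisfies $\|\tilde r\|_1<\infty$. For $A\in\N$, let $\tau(A):=\inf\{n\in\N:S_n\le A\}$. Optional stopping gives
\[
k(x)=\E_xk(S_{\tau(A)})+\E_x\sum_{n=0}^{\tau(A)-1}\tilde r(S_n),\quad x>A.
\]
By Lemma \ref{l:pot}, the last term is at most $C\|\tilde r(A+\cdot)\|_1$ in absolute value. This bound tends to $0$ as $A\to\infty$. It therefore suffices to show that the first term converges for each fixed $A$.

Under $\P_x$, $A-S_{\tau(A)}$ is the overshoot over the level $x-A$ of a renewal process with steps distributed as $\chi^-$, and $\mu<\infty$. In the nonarithmetic case its law converges weakly to an absolutely continuous law. In the arithmetic case it converges in total variation along $x=nd$. Since $k$ is bounded and continuous almost everywhere, $\E_xk(S_{\tau(A)})$ converges in both cases.
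\end{proof}

\begin{lemma}\label{l:wiener}
Let $\sigma^2<\infty$. Then $I$ has a finite limit at $\infty$ if, and only if, there is a bounded continuous $k:\R\to\R$ which has a limit at $+\infty$ and satisfies $\|k-Qk-\Gamma\|_1<\infty$.
\end{lemma}
\begin{proof}
By \eqref{PQ}, we may replace $Q$ with $P$. Put $w(y):=(\E|y+\xi|-|y|)/2$. Then $w\ge0$ and $\int_\R w=\sigma^2/2$. In the sense of distributions, $w''$ is the law of $-\xi$ minus $\delta_0$. Hence, for bounded continuous $k$,
\begin{equation}\label{kw}
(k*w)''=Pk-k.
\end{equation}

Suppose that $k$ exists, and put $K:=k*w$ and $r:=k-Pk-\Gamma$. The function $K$ is bounded and converges at $+\infty$. Further, $-K''=\Gamma+r$ is integrable on $(0,\infty)$. Therefore $K'(t)=\int_t^\infty(\Gamma+r)$ for $t>0$, and
\[
K(x)-K(0)=I(x)+\int_0^\infty(x\wedge y)r(y)\dd y.
\]
Since $\|r\|_1<\infty$, $I(x)$ converges.

Conversely, suppose that $I$ converges, so that it is bounded and continuous on $\R$. The Fourier transform of $w$ does not vanish on some compact neighborhood of $0$. Choose a real Schwartz function $\kappa$ with $\int_\R\kappa=1$ whose Fourier transform is supported in that neighborhood. By Lemma \ref{l:tools}(b), $\kappa=v*w$ for some $v\in L^1(\R)$, which we may take real. The function $k:=v*I$ is bounded, continuous and convergent at $+\infty$. Since $I''=(\int_0^\infty\Gamma)\delta_0-\Gamma$, formula \eqref{kw} gives
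\[
k-Pk=-(\kappa*I)''=\kappa*\Gamma-\kappa\int_0^\infty\Gamma(y)\dd y.
\]
As $\|\kappa\|_1<\infty$, it remains to check that $\|\kappa*\Gamma-\Gamma\|_1<\infty$.

Let $g$ vanish off $[0,a]$ and have total variation at most $a'$. On $(m,m+1]$, the function $|g(\cdot-t)-g|$ is bounded by the variation of $g$ on $[m-|t|,m+1+|t|]$. It vanishes there if $m>a+|t|$. Hence
\[
\|g(\cdot-t)-g\|_1\le C(1+|t|)^2(1+a)a'.
\]
Now $\Gamma$ is the mean of the random function
\[
y\mapsto(y+\xi)_-\1_{\{y>0\}}-(y+\xi)_+\1_{\{0<y\le\beta\}},
\]
for which we can take $a=1+\beta$ and $a'=2(\beta+|\xi|)$. By \eqref{mom}, $\|\Gamma(\cdot-t)-\Gamma\|_1\le C(1+|t|)^2$. Integrating against $|\kappa(t)|\dd t$ completes the proof.
\end{proof}

\section{Proofs related to the tail and the truncated mean}\label{proofs1}

\subsection{Proof of Theorem \ref{t:rv}}

Put $\ell(x):=e^{-x}\phi''(e^{-x})\in(0,\infty)$ and $J(x):=\prod_{i=1}^N\phi(e^{-x-X_i})$. The function $J$ is nondecreasing, and it is a.s.\ positive because $\sum_ie^{-X_i}Y_i<\infty$ a.s. Since $\E J(x)=\phi(e^{-x})$, we have $J(x)\to1$ a.s.\ as $x\to\infty$.

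In $\phi''(s)=\E Y^2e^{-sY}$, substitute $Y=\sum_ie^{-X_i}Y_i$ and use $Y^2\ge\sum_ie^{-2X_i}Y_i^2$. Conditioning on $\cZ$, we get
\begin{equation}\label{super}
\ell(x)\ge\E\,J(x)\sum_{i=1}^Ne^{-X_i}\ell(x+X_i),\quad x\in\R.
\end{equation}
Choose $0<a<a'$ with $\P\{a\le\xi\le a'\}>0$. Since $e^x\ell(x)$ is nondecreasing, \eqref{super} gives, for $x\ge0$,
\[
\ell(x)\ge\ell(x+a)\,e^{a-a'}\,\E\,J(0)\sum_{i=1}^Ne^{-X_i}\1_{\{a\le X_i\le a'\}}.
\]
Thus $\ell(x+a)\le C\ell(x)$. Using the monotonicity again, we see that for each $A>0$ the ratio $\ell(x+t)/\ell(x)$ is bounded over $|t|\le A$ and $x\ge A$.

Consequently, the convex functions
\[
s\mapsto\frac{\phi''(se^{-x})}{\phi''(e^{-x})}=\frac{\ell(x-\log s)}{s\,\ell(x)}
\]
are locally uniformly bounded on $(0,\infty)$ as $x\to\infty$. So every sequence tending to $\infty$ has a subsequence $(x_n)$ along which $\ell(x_n+\cdot)/\ell(x_n)$ converges locally uniformly. The limit $\ell_*$ is continuous and nonnegative, and $\ell_*(0)=1$. By \eqref{super} and Fatou's lemma, $\ell_*(t)\ge\E\ell_*(t+\xi)$ for all $t$. Hence the supermartingale $\ell_*(S_n)$ converges a.s. By the Chung--Fuchs theorem, the centered nonarithmetic walk $(S_n)$ a.s.\ visits every open interval infinitely often. Therefore $\ell_*\equiv1$.

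We have shown that $t\mapsto\ell(\log t)$ is slowly varying. Since $\phi''(1/t)=t\ell(\log t)$, Lemma \ref{l:tools}(a) yields $H_2(t):=\E Y^2\1_{\{Y\le t\}}\sim t\ell(\log t)$, and then
\[
\P\{Y>t\}=2\int_t^\infty y^{-3}H_2(y)\dd y-t^{-2}H_2(t)\sim t^{-1}\ell(\log t).
\]
This proves Theorem \ref{t:rv}. \qed

\medskip
Differentiating \eqref{Ddef} gives $D'(x)=e^{-x}\int_0^\infty e^{-ye^{-x}}y\P\{Y>y\}\dd y$. In the nonarithmetic case, Theorem \ref{t:rv} and Lemma \ref{l:tools}(a) therefore imply that, as $x\to\infty$,
\begin{equation}\label{Dprime}
D'(x)\sim e^x\P\{Y>e^x\}\quad\text{and}\quad D'(x+t)/D'(x)\to1\ \text{ locally uniformly in }t.
\end{equation}

\subsection{Existence and decomposition of \texorpdfstring{$Z$}{Z}}

Assume that $\mu<\infty$ and put
\[
M_n(x):=\sum_{|u|=n}e^{-S(u)}h_0(x+S(u))\1_{E_x(u)},\qquad E_x(u):=\{x+S(v)>0\text{ for all }v\le u\}.
\]
By \eqref{h0}, this is a nonnegative martingale with mean $h_0(x)$. Let $M(x)$ be its a.s.\ limit. A superscript $u$ will indicate the same quantity for the BRW formed by the descendants of $u$, with positions measured from $S(u)$. For finite variance, the next lemma is known, see \cite{BK} and \cite[Lemma 6.1]{BIM}.

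\begin{lemma}\label{l:Z}
Let $\mu<\infty$. Then $Z_n$ converges a.s.\ to a finite $Z$, and $M(x)\le Z$ a.s.\ for each $x$. For $k\in\N$,
\begin{equation}\label{decomp}
Z=\sum_{|u|=k}e^{-S(u)}Z^u\quad\text{a.s.}
\end{equation}
The function $D$ defined by \eqref{Ddef} with $Y=Z$ satisfies $D\le1+h_0$.
\end{lemma}
\begin{proof}
Since $W_n\to0$, we have $\inf_{|u|=n}S(u)\to\infty$ a.s. By \eqref{h0},
\[
M(x)=\lim_{n\to\infty}\sum_{|u|=n}e^{-S(u)}S(u)\1_{E_x(u)}\quad\text{a.s.}
\]
Let $E_x:=\{S(u)>-x\text{ for all }u\}$. Then $\P(E_x^c)\le\P\{\sup_nW_n\ge e^x\}\le e^{-x}$, and $Z_n\to M(x)$ a.s.\ on $E_x$. Thus $Z$ exists, and $M(x)$ increases to $Z$ as $x\to\infty$. Also, $D(x)\le e^x\P(E_x^c)+\E M(x)\le1+h_0(x)$.

Next,
\[
M_{n+k}(x)=\sum_{|u|=k}e^{-S(u)}\1_{E_x(u)}M_n^u(x+S(u)).
\]
Each summand converges a.s.\ as $n\to\infty$. Given $\F_k$, the means of the summands do not depend on $n$ and have the finite sum $M_k(x)$. So the tails of the series are small in probability, uniformly in $n$, and we may let $n\to\infty$ term by term. Letting then $x\to\infty$ along the integers gives \eqref{decomp} by monotone convergence.
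\end{proof}

\subsection{Asymptotics of the Laplace transform}

The function $\Phi(s):=s-1+e^{-s}$, $s\ge0$, is increasing, convex and $1$-Lipschitz, and
\begin{equation}\label{Phi}
\min(s,s^2)/3\le\Phi(s)\le\min(s,s^2).
\end{equation}
For numbers $p_i\in[0,1]$ with finite sum $s$, the bounds $0\le e^{-p_i}-(1-p_i)\le p_i^2$ and $\prod_i(1-p_i)\ge1-s$ give
\begin{equation}\label{prod}
\Big(\Phi(s)-\sum_ip_i^2\Big)_+\le s-1+\prod_i(1-p_i)\le\Phi(s).
\end{equation}
Put
\[
\Sigma_k(x):=\sum_{i=1}^Ne^{-X_i}k(x+X_i),\qquad\rho(x):=\E e^{-|x+\xi|/2}.
\]
Note that $\|\rho\|_1\le C\,\E(1+\xi_-)<\infty$. If $0\le k(y)\le C(y_++e^{-|y|/2})$ on $\R$, then \eqref{Phi} and $\Phi(s+s')\le\Phi(s)+s'$ yield
\begin{equation}\label{upper}
e^x\E\Phi(e^{-x}\Sigma_k(x))\le C(\Lambda(x)+\rho(x)),\quad x>0.
\end{equation}
This applies to $k=h_0$. Since $D(y)\le e^y$, it also applies to $k=D$ whenever $D(x)=O(x)$ as $x\to\infty$.

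\begin{lemma}\label{l:lower}
Let $\mu<\infty$ and $Y=Z$ in \eqref{Ddef}.

\noindent (a) If $\cV\Lambda(1)<\infty$, then $\P\{Z>0\}>0$.

\noindent (b) If $\cV\Lambda(x)\to0$, then $D(x)\sim x$ as $x\to\infty$.

\noindent (c) Condition \eqref{suff} implies $\cV\Lambda(x)\to0$, and \eqref{AC} implies \eqref{suff}.
\end{lemma}
\begin{proof}
For $\lambda\in(0,1]$, put
\[
D_n(x):=\lambda^{-1}e^x\big(1-\E\exp(-\lambda e^{-x}M_n(x))\big),\qquad g_\lambda(x):=\lambda^{-1}e^x\E\Phi(\lambda e^{-x}\Sigma_{h_0}(x)).
\]
Then $0\le D_n\le h_0$, and $h_0(x)-D_0(x)\le e^{-x}h_0(x)^2\le C$. For $x>0$, the branching property reads
\[
1-\lambda e^{-x}D_{n+1}(x)=\E\prod_{i=1}^N\big(1-\lambda e^{-x-X_i}D_n(x+X_i)\big).
\]
By \eqref{prod} and \eqref{h0}, $h_0-D_{n+1}\le P(h_0-D_n)+g_\lambda$ on $(0,\infty)$. Iterating gives $h_0(x)-D_n(x)\le C\P_x\{\tau>n\}+\cG g_\lambda(x)$. Since $M(x)\le Z$, letting $n\to\infty$ yields
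\begin{equation}\label{lower}
D(x-\log\lambda)\ge h_0(x)-\cG g_\lambda(x),\quad x>0.
\end{equation}
By convexity and \eqref{upper}, $g_\lambda\le g_1\le C(\Lambda+\rho)$. By dominated convergence, $g_\lambda\to0$ pointwise as $\lambda\to0$. Moreover, $e^x\Lambda(x)$ is nondecreasing, and hence so is $e^x\cV\Lambda(x)$.

In case (a), $\cV g_1$ is therefore bounded on $(0,1]$, so that $\cG g_1(1)<\infty$ by \eqref{green}. Then $\cG g_\lambda(1)\to0$ as $\lambda\to0$, and \eqref{lower} shows that $D\not\equiv0$.

In case (b), $\cV g_1$ is bounded and vanishes at $\infty$. By \eqref{incr} and \eqref{green}, $\cG g_1(x)=o(x)$. Now \eqref{lower} with $\lambda=1$ and $D\le1+h_0$ give $D(x)\sim x$.

For (c), note that $F(x)\le\widetilde W_1+xW_1$. By \eqref{Bbound},
\[
\min\big(F(x),e^{-x}F(x)^2\big)\le Ce^{B-(x-B)_+/2}.
\]
Hence $\cV\Lambda(x)\le C\,\E\, e^B\int e^{-(x+z-B)_+/2}V(\dd z)$. By \eqref{incr}, the integral is at most $CV([0,B])$ and tends to $0$ as $x\to\infty$. Under \eqref{suff}, dominated convergence applies. The last claim follows from \eqref{incr}.
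\end{proof}

For any fixed point, the distributional equation takes the form
\begin{equation}\label{fixD}
D(x)=e^x\,\E\Big(1-\prod_{i=1}^N(1-p_i)\Big),\qquad p_i:=e^{-x-X_i}D(x+X_i),
\end{equation}
and $\sum_ip_i=e^{-x}\Sigma_D(x)$.

\begin{lemma}\label{l:key}
Let the BRW be nonarithmetic with $\mu<\infty$, and let $Y$ be a fixed point with $D(x)\sim x$. Then $x\P\{Y>x\}\to1$ if, and only if, $\cV\Lambda(x)\to0$.
\end{lemma}
\begin{proof}
Put $G:=PD-D$. By \eqref{fixD} and \eqref{prod}, $G\ge0$ and
\[
0\le e^x\E\Phi(e^{-x}\Sigma_D(x))-G(x)\le\E e^{-x-\xi}D(x+\xi)^2\le C\rho(x).
\]
For some $\delta>0$ we have $D(y)\ge\delta y_+$, whence $\Sigma_D\ge\delta F$. Thus \eqref{Phi} and \eqref{upper} give $G\le C(\Lambda+\rho)$ and $\Lambda\le C(G+\rho)$. By Lemma \ref{l:pot}, $\cV\Lambda(x)\to0$ is equivalent to $\cV G(x)\to0$. It now suffices to prove that
\begin{equation}\label{tailformula}
e^x\P\{Y>e^x\}=1-\mu^{-1}\cV G(x)+o(1),\quad x\to\infty.
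\end{equation}

Fix $x>0$. Optional stopping under $\P=\P_0$ gives
\[
D(x)=\E D(x+S_\tau)\1_{\{\tau\le n\}}+\E D(x+S_n)\1_{\{\tau>n\}}-\E\sum_{j=0}^{\tau\wedge n-1}G(x+S_j),
\]
and also $\E S_n\1_{\{\tau>n\}}=-\E S_\tau\1_{\{\tau\le n\}}\to\mu$. For each $\varepsilon>0$ we have $|D(x+y)-y|\le\varepsilon y+C_{\varepsilon,x}$ for $y\ge0$. So the second term on the right tends to $\mu$. Letting $n\to\infty$ and using \eqref{dual}, we obtain
\begin{equation}\label{identity}
\int_0^\infty D'(x-y)\P\{\chi^->y\}\dd y=D(x)-\E D(x-\chi^-)=\mu-\cV G(x).
\end{equation}
The right-hand side is at most $\mu$. Restricting the integral to $[0,1]$ and using \eqref{Dprime}, we infer that $D'$ is bounded near $+\infty$. As $0\le D'(x)\le D(x)\le e^x$, it is bounded on $\R$. By \eqref{Dprime} and dominated convergence, the integral in \eqref{identity} equals $\mu D'(x)+o(1)$, and $D'(x)=e^x\P\{Y>e^x\}+o(1)$. This proves \eqref{tailformula}.
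\end{proof}

\begin{lemma}\label{l:lin}
Assume \eqref{AC}, and let $Y$ be a fixed point with $D(x)=O(x)$. Then $\|D-QD\|_1<\infty$.
\end{lemma}
\begin{proof}
Let $x>0$. Since $D(y)\le e^y$,
\[
0\le\E\Sigma_D(x)\1_{\{B<x\}}-QD(x)\le\E D(x+\xi)\1_{\{x+\xi\le0\}}\le\rho(x).
\]
On $\{B<x\}$, inequalities \eqref{prod}, \eqref{Phi} and \eqref{Bbound} give
\[
\Big|e^x\Big(1-\prod_i(1-p_i)\Big)-\Sigma_D(x)\Big|\le e^{-x}\Sigma_D(x)^2\le Ce^{2B-x}(1+x-B)^2\le Ce^{B-|x-B|/2}.
\]
On $\{B\ge x\}$, we have $e^x(1-\prod_i(1-p_i))\le e^x\le e^{B-|x-B|/2}$. By \eqref{fixD},
\[
|D(x)-QD(x)|\le\rho(x)+C\,\E e^{B-|x-B|/2}.
\]
Therefore $\|D-QD\|_1\le\|\rho\|_1+C\,\E(1+B)e^B$, which is finite by \eqref{AC}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:crit} and \ref{t:tail}}

\begin{proof}[Proof of Theorem \ref{t:crit}]
By \eqref{decomp}, (i) implies (ii). Assume (ii) and rescale $Y$ so that the limit is $1$. By \eqref{Dprime}, $D'(x)\to1$, so that $D(x)\sim x$. Lemma \ref{l:key} then gives (iii). Under (iii), Lemmas \ref{l:Z} and \ref{l:lower}(b) show that $Z$ is a fixed point with $D(x)\sim x$, and Lemma \ref{l:key} gives (i).

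By Lemma \ref{l:lower}(c), each of \eqref{suff} and \eqref{AC} implies (iii). If $\sigma^2<\infty$, then (i) implies $\P\{Z>0\}>0$, and hence \eqref{AC} by Chen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Part (a) follows from Lemmas \ref{l:B} and \ref{l:lower}(c) and Theorem \ref{t:crit}.

For (b), take $Y=Z$, so that $D(x)\sim x$ by Lemma \ref{l:lower}. For $s>0$, the function associated by \eqref{Ddef} with the fixed point $sZ$ is $sD(\cdot-\log s)$. By Lemma \ref{l:lin}, Theorem \ref{t:Q} applies to
\[
k_s(x):=D(x-\log s)-D(x)=\int_0^\infty(e^{-sy}-e^{-y})\,e^x\P\{Z>e^xy\}\dd y.
\]
Restricting the integral to $(0,1)$ for $s=1/2$, we see that $x\P\{Z>x\}$ is bounded. Thus the nonincreasing functions $\Upsilon_n(y):=e^{nd}\P\{Z>e^{nd}y\}$ satisfy $\Upsilon_n(y)\le C/y$.

Let $\Upsilon$ be a right-continuous subsequential limit provided by Helly's theorem. By dominated convergence,
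\[
\int_0^\infty(e^{-sy}-e^{-y})\Upsilon(y)\dd y=\lim_{n\to\infty}k_s(nd),\quad s>0.
\]
Differentiation in $s$ shows that this determines the Laplace transform of $y\Upsilon(y)$. Hence the whole sequence converges to $\Upsilon$ at its continuity points. The scaling relation follows from $\Upsilon_{n+1}(y)=e^d\Upsilon_n(e^dy)$. Finally,
\begin{equation}\label{Dint}
D(x)-\int_0^{e^x}\P\{Z>y\}\dd y=\int_0^\infty\big(e^{-y}-\1_{\{y\le1\}}\big)e^x\P\{Z>e^xy\}\dd y
\end{equation}
is bounded. So $\sum_{j=0}^{n-1}\int_1^{e^d}\Upsilon_j(y)\dd y=\int_1^{e^{nd}}\P\{Z>y\}\dd y\sim nd$, which gives $\int_1^{e^d}\Upsilon(y)\dd y=d$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mean}}\label{s:proofmean}

Take $Y=Z$. By \eqref{cauchy} and dominated convergence, the right-hand side of \eqref{Dint} tends to $\int_0^\infty(e^{-y}-\1_{\{y\le1\}})y^{-1}\dd y=-\gamma$. Since $\E Z\1_{\{Z\le t\}}=\int_0^t\P\{Z>y\}\dd y-t\P\{Z>t\}$, we obtain
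\begin{equation}\label{HD}
\E Z\1_{\{Z\le e^x\}}=D(x)+\gamma-1+o(1),\quad x\to\infty.
\end{equation}

\noindent{\sc Proof of (a).} Recall that $D(x)\sim x$ and that $h$ is monotone. By \eqref{hprop} and Lemma \ref{l:lin}, Theorem \ref{t:Q} applies to $D-h$. So $D-h$ converges, and \eqref{HD} gives \eqref{exp-h}.

\smallskip
\noindent{\sc Proof of (b).} By \eqref{HD}, relation \eqref{exp-log} means that $D(x)-x$ converges. If it does, then $k(x):=D(x)-x_+$ is bounded and continuous on $\R$, and $k-Qk-\Gamma=D-QD$ on $(0,\infty)$. Lemmas \ref{l:lin} and \ref{l:wiener} show that $I$ converges.

Conversely, let $I$ converge, and take $k$ from Lemma \ref{l:wiener}. Then $\tilde k:=D-{\rm id}-k$ satisfies
\[
\tilde k-Q\tilde k=(D-QD)-(k-Qk-\Gamma).
\]
By Theorem \ref{t:Q}, $\tilde k$ converges, and hence so does $D(x)-x$.

\smallskip
\noindent{\sc Proof of (c).} By Lemma \ref{l:B}, \eqref{star} implies $\E\xi_-^3<\infty$. Assume the latter. Then $\int_0^\infty y\Gamma_1(y)\dd y=\E\xi_-^3/6$ is finite. So $I$ converges if, and only if,
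\[
\int_0^\infty y\Gamma_2(y)\dd y=\E\int_0^\beta y(y+\xi)_+\dd y<\infty.
\]
For $y>0$ we have $(y+\xi_+)/2-y\1_{\{y<2\xi_-\}}\le(y+\xi)_+\le y+\xi_+$. The last condition is therefore equivalent to $\E\beta^2(\beta+\xi_+)<\infty$, which is \eqref{star} by Lemma \ref{l:B}.

To construct the example, start from a random vector $(\xi,\widehat N)$ in $\R\times\N$ such that $\xi$ is centered and nondegenerate and $\omega:=\widehat Ne^{-\xi}\ge1$. Let $\cZ:=N\delta_X$, where
\begin{equation}\label{recipe}
\P\{(X,N)\in A\}:=\E\,\omega^{-1}\1_{\{(\xi,\widehat N)\in A\}},\quad A\subset\R\times\N,
\end{equation}
and $N:=0$ with the remaining probability. Then $\E Ne^{-X}t(X,N)=\E t(\xi,\widehat N)$ for $t\ge0$, and $\E N=\E e^\xi>1$. So \eqref{boundary} holds, $\xi$ has its previous meaning, and
\begin{equation}\label{recipe2}
\beta=\log_+\big(\omega(\xi_++\log\omega)\big),\qquad\Lambda(y)=\E(y+\xi)_+\min\big(1,\omega e^{-y}(y+\xi)_+\big).
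\end{equation}

Let $\P\{\Pi>y\}=y^{-3}$ for $y\ge1$. Choosing the case independently of $\Pi$, put
\[
(\xi,\widehat N):=\begin{cases}(-\Pi,1)&\text{with probability }1/3,\\ (0,\lceil e^\Pi\rceil)&\text{with probability }1/6,\\ (1,3)&\text{with probability }1/2.\end{cases}
\]
Since $\E\Pi=3/2$, $\xi$ is centered. It is nonarithmetic, with $\sigma^2<\infty$ and $\E\xi_-^3=\infty$. In particular, \eqref{star} fails. In the first two cases $\Pi\le\beta\le\Pi+\log\Pi+C$, and in the third $\beta$ is constant. Hence \eqref{AC} holds by Lemma \ref{l:B}.

Let $y$ be large. Then $\Gamma_1(y)=y^{-2}/6$. The second case, on $\{\Pi\ge y\}$, contributes exactly $y^{-2}/6$ to $\Gamma_2(y)$. All other contributions to $\Gamma_2(y)$ come from the event $\{y-2\log y\le\Pi<y\}$, and their sum is at most
\[
y\,\P\{y-2\log y\le\Pi<y\}=O(y^{-3}\log y).
\]
Thus $\int_0^\infty y|\Gamma(y)|\dd y<\infty$, and \eqref{exp-log} holds by part (b). \qed

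\subsection{Proof of Theorem \ref{t:sharp}}

Put $r_k:=2^{4^k}$ for $k\ge0$, so that $r_k^{1/2}=r_{k-1}^2$. Choose an increasing sequence $a_k\ge r_k^2$, $k\ge1$, growing so fast that $q_k:=r_k/a_k^2$ satisfies
\[
q_k\psi(a_k)\le2^{-k}\quad\text{and}\quad q_{k+1}a_{k+1}\le q_ka_k/2.
\]
Put $b_k:=a_kr_k^{-1/2}$ and $p_k:=r_k^{3/2}/a_k^2$. Then $\sum_kq_ka_k<1/8$ and $\sum_k(p_k+q_k)<1/2$.

We use \eqref{recipe} with the following law. For $k\ge1$, let $(\xi,\widehat N)$ equal $(a_k,\lceil e^{a_k}\rceil)$ with probability $q_k$, and $(0,\lceil e^{b_k}\rceil)$ with probability $p_k$. With the remaining probability, let $\widehat N=1$ and let $\xi$ be uniform on $[-\eta,0]$, where $\eta\in(0,1)$ is chosen so that $\E\xi=0$. The BRW is nonarithmetic, $\E\psi(|\xi|)<\infty$ and $\chi^-\le1$. By Lemma \ref{l:lower}(a) and Theorem \ref{t:crit}, it suffices to prove that
\begin{equation}\label{goal}
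\cV\Lambda(1)<\infty\quad\text{and}\quad\inf_{k\ge1}\cV\Lambda(b_k/2)>0.
\end{equation}

\noindent{\sc Estimates for $V$.} By \eqref{dual}, $\P\{\chi^+\in A\}=\sum_jq_jU(a_j-A)$ for $A\subset(0,\infty)$. Since $\chi^-\le1$, we have $U([0,y))\ge y$. Using also \eqref{incr} and $2b_k\le a_k/2$, we get
\begin{align*}
\P\{\chi^+>2b_k\}&\ge q_ka_k/2=r_k/(2a_k),\\
\E\chi^+\1_{\{\chi^+\le2b_k\}}&\le C\sum_{j<k}q_ja_j^2+Cb_k^2\sum_{j\ge k}q_j\le Cr_{k-1},\\
\E(\chi^+\wedge b_k)&\le C\sum_{j<k}q_ja_j^2+Cb_k\sum_{j\ge k}q_ja_j\le Cr_k^{1/2}.
\end{align*}
A sum of $n$ ladder steps lies in $[0,2b_k]$ only if each step does. With $\alpha_k:=\P\{\chi^+\le2b_k\}$, the first two bounds give
\begin{equation}\label{Vup}
\int_{[0,2b_k]}(1+z)V(\dd z)\le\sum_{n\ge0}\alpha_k^n+Cr_{k-1}\sum_{n\ge1}n\alpha_k^{n-1}\le C\,\frac{r_{k-1}a_k^2}{r_k^2}.
\end{equation}
Wald's identity for the steps truncated at $b_k$, together with the third bound, gives
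\begin{equation}\label{Vlow}
V([0,b_k/2])\ge\frac{b_k/2}{\E(\chi^+\wedge b_k)}\ge\frac{a_k}{Cr_k}.
\end{equation}

\noindent{\sc Proof of \eqref{goal}.} By \eqref{recipe2}, $\Lambda(y)\ge p_ky$ for $1\le y\le b_k$. Since $p_kb_ka_k=r_k$, \eqref{Vlow} yields
\[
\cV\Lambda(b_k/2)\ge p_k(b_k/2)V([0,b_k/2])\ge1/C.
\]
For the first part of \eqref{goal}, put $y=1+z$ with $z\ge0$. By \eqref{recipe2},
\[
\Lambda(y)\le Cy^2e^{-y/2}+\sum_kq_k(y+a_k)\min\big(1,2e^{-y}(y+a_k)\big)+\sum_kp_k\,y\1_{\{z\le2b_k\}}.
\]
Integrate against $V(\dd z)$. For the first sum, split the integral at $y=2\log a_k$ and use \eqref{incr}. For the second sum, use \eqref{Vup}. We obtain
\[
\cV\Lambda(1)\le C+C\sum_kq_ka_k\log a_k+C\sum_k\frac{p_kr_{k-1}a_k^2}{r_k^2}\le C+C\sum_k\frac{\log a_k}{a_k^{1/2}}+C\sum_k\frac1{r_{k-1}}<\infty.
\]
This proves Theorem \ref{t:sharp}. \qed

\section{Proof of the result on the rate of convergence}\label{proofs2}

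\subsection{Auxiliary results}

Under Condition $\mathcal S_{\rm na}$, as $n\to\infty$,
\begin{equation}\label{known}
n^{1/2}W_n\overset{\P}{\to}\theta Z\quad\text{and}\quad\inf_{|u|=n}S(u)-2^{-1}\log n\overset{\P}{\to}+\infty.
\end{equation}
The first relation is Theorem 1.1 of \cite{AS}. For the second, see \cite[Lemma 7.1(b)]{BIM}. Define $\Psi$ by $\E e^{\ii sL(t)}=e^{t\Psi(s)}$.

\begin{lemma}\label{l:one}
For $t\ge1$ and $s\in\R$, as $n\to\infty$,
\[
\E\big(e^{\ii s\Theta_n(t)}\,\big|\,\F_{\lceil tn\rceil}\big)\overset{\P}{\to}\exp\big(\theta Zt^{-1/2}\Psi(s)\big).
\]
\end{lemma}
\begin{proof}
Take $Y=Z$. By \eqref{HD} and the choice of $(f,b)$, $D(y)=f(y)+b+1-\gamma+o(1)$. By \eqref{cauchy} and \eqref{Dprime}, $D'(y)\to1$. Since $1-\phi(\lambda e^{-y})=\lambda e^{-y}D(y-\log\lambda)=O(ye^{-y})$, we have, for each $\lambda>0$,
\[
\log\phi(\lambda e^{-y})+\lambda e^{-y}f(y)=\lambda e^{-y}\big(\log\lambda-b-1+\gamma+o(1)\big),\quad y\to\infty.
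\]
Put $y_u:=S(u)-2^{-1}\log n$. By \eqref{decomp},
\[
\log\E\big(e^{-\lambda\Theta_n(t)}\,\big|\,\F_{\lceil tn\rceil}\big)=\sum_{|u|=\lceil tn\rceil}\big(\log\phi(\lambda e^{-y_u})+\lambda e^{-y_u}f(y_u)\big).
\]
By \eqref{known}, every subsequence has a further one along which, a.s., $\inf_uy_u\to\infty$ and $\sum_ue^{-y_u}\to\theta Zt^{-1/2}$. Along it, a.s., the last display tends to $\theta Zt^{-1/2}\lambda(\log\lambda-b-1+\gamma)$ for all $\lambda>0$. Lemma \ref{l:tools}(c) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:rate}}

Put $n_j:=\lceil t_jn\rceil$, $\Delta_j:=\Theta_n(t_j)-\Theta_n(t_{j+1})$ for $j<m$, and $\Delta_m:=\Theta_n(t_m)$. Let $c_j:=\theta t_j^{-1/2}$ for $j\le m$ and $c_{m+1}:=0$.

For $j<m$, the variable $Z$ cancels in $\Delta_j$, which is therefore $\F_{n_{j+1}}$-measurable. The variables in Lemma \ref{l:one} are bounded, so the convergence there holds in $L^1$. Up to an error that vanishes in $L^1$, we may also replace $Z$ in the limit with the $\F_n$-measurable variable $(Z_n)_+$. Conditioning first on $\F_{n_{j+1}}$, we get
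\[
\E\big(e^{\ii s\Theta_n(t_j)}\,\big|\,\F_{n_j}\big)-e^{c_{j+1}(Z_n)_+\Psi(s)}\,\E\big(e^{\ii s\Delta_j}\,\big|\,\F_{n_j}\big)\to0\quad\text{in }L^1.
\]
Apply Lemma \ref{l:one} to the first term and divide by the exponential, whose limit is a.s.\ nonzero. This gives
\[
\E\big(e^{\ii s\Delta_j}\,\big|\,\F_{n_j}\big)-e^{(c_j-c_{j+1})(Z_n)_+\Psi(s)}\to0
\]
in probability, and hence in $L^1$. For $j=m$ this is Lemma \ref{l:one} itself. Conditioning successively on $\F_{n_m},\dots,\F_{n_1}$, we conclude that, for all $(s_1,\dots,s_m)\in\R^m$,
\[
\E\Big(\exp\Big(\ii\sum_{j=1}^ms_j\Delta_j\Big)\,\Big|\,\F_n\Big)\overset{\P}{\to}\prod_{j=1}^me^{(c_j-c_{j+1})Z\Psi(s_j)}.
\]
The limit is the characteristic function of $(L(c_jZ)-L(c_{j+1}Z))_{j\le m}$ given $Z$. By Fubini's theorem, every subsequence has a further one along which, a.s., this convergence holds for Lebesgue almost all $(s_1,\dots,s_m)$. That suffices for L\'evy's continuity theorem. Since $\Theta_n(t_j)=\Delta_j+\dots+\Delta_m$, Theorem \ref{t:rate} follows. \qed

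\section{Appendix}

\begin{lemma}\label{l:tools}
(a) Let $l$ be slowly varying at $\infty$ and let $\nu$ be a locally finite measure on $[0,\infty)$. As $t\to\infty$, $\nu([0,t])\sim tl(t)$ if, and only if, $\int e^{-y/t}\nu(\dd y)\sim tl(t)$. Also, $l(\lambda t)/l(t)\to1$ locally uniformly in $\lambda>0$, and $\int_t^\infty y^{-2}l(y)\dd y\sim l(t)/t$. If $l$ is locally bounded on $[0,\infty)$, then $\int_0^tl(y)\dd y\sim tl(t)$.

\noindent (b) Let $\kappa,w\in L^1(\R)$. Suppose that the Fourier transform of $\kappa$ has compact support, on which the Fourier transform of $w$ does not vanish. Then $\kappa=v*w$ for some $v\in L^1(\R)$.

\noindent (c) Let $\nu_n$ and $\nu$ be probability measures on $\R$ with $\int e^{-\lambda y}\nu_n(\dd y)\to\int e^{-\lambda y}\nu(\dd y)<\infty$ for all $\lambda>0$. Then $\nu_n\to\nu$ weakly.
\end{lemma}
\begin{proof}
Part (a) consists of Karamata's theorems, see \cite[Theorems 1.2.1, 1.5.11 and 1.7.1]{BGT}. Part (b) is Wiener's lemma, see \cite[Section VIII.6]{Katz}. For (c), normalize the measures $e^{-y}\nu_n(\dd y)$. Their moment generating functions converge near $0$, so they converge weakly to the normalized $e^{-y}\nu(\dd y)$. Hence $\nu_n\to\nu$ vaguely, and therefore weakly.
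\end{proof}

\end{document}
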